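\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\calclayout

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}[1]{{\mathscr P}(#1)}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Superposition in extended Wasserstein-Orlicz spaces]
{A short proof of the superposition theorem in extended Wasserstein-Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of Lisini's representation of absolutely continuous curves in the
Wasserstein-Orlicz space over an extended Polish space. The representing measure comes from Kolmogorov's
extension theorem, and the regularity of its paths from monotone convergence.
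One clause of the statement in arXiv:1402.7328, the finite $L^\psi$-energy of almost every path,
is false for some functions $\psi$. We prove it under a submultiplicativity condition on $\psi$,
and give a counterexample whenever this condition fails.
\end{abstract}
\maketitle

\section{Introduction}
In this paper we give a short proof of the main theorem of Lisini's paper \cite{lisini16}.
That theorem concerns an absolutely continuous curve $\mu$ of probability measures on an extended Polish space
$(X,\tau,\sfd)$, the distance between measures being the Wasserstein-Orlicz distance $W_\psi$.
It provides a probability measure $\eta$ on the absolutely continuous paths of $(X,\sfd)$ whose marginal
at time $t$ is $\mu_t$, and for which the $L^\psi_\eta$ norm of the speed of the paths equals the speed of $\mu$.

Our statement differs from Lisini's in two respects.\footnote{We quote \cite[Theorem 3.1]{lisini16} from the
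arXiv text and have not compared it with the journal version, whose wording may differ.
The variant with $AC$ in place of $AC^\psi$, in both hypothesis and conclusion, is contained in
(i)--(iii) of Theorem \ref{th:main}.}
The first is that the conclusions just described are obtained under weaker hypotheses:
we assume neither $\psi'(0)=0$ nor that the speed of $\mu$ belongs to $L^\psi$.
The second is a correction. It is also asserted in \cite{lisini16} that, if the speed of $\mu$ belongs to $L^\psi$
as a function of time, then so does the speed of $\eta$-almost every path.
\emph{This assertion is false in general}, for instance when $X=\R^2$ and $\psi(r)=e^r-r-1$.
We show that it holds for all $X$ and $\mu$ if and only if $\psi$ satisfies condition \eqref{submult} below,
and that it holds for every $\psi$ when $\mu$ is Lipschitz.
Thus, for each $\psi$ allowed in \cite{lisini16}, the original statement is either proved in full or disproved.

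For the distances $W_p$, $1<p<\infty$, the theorem goes back to \cite[Chapter 8]{ags} in $\R^n$
and to \cite{lisini07} in complete separable metric spaces; a proof through the continuity equation is in \cite{ST}.
In \cite{lisini16}, as in \cite{lisini07}, optimal plans are glued to produce measures on step curves.
These are shown to be tight in a space of measurable curves defined up to null sets.
Absolutely continuous representatives of the limit curves are then recovered by means of a selection lemma,
Helly's theorem and Orlicz duality, and a reparametrization removes a preliminary assumption of unit speed.

The work closest to ours is that of Ambrosio, Erbar and Savar\'e \cite{AES}, who treat the quadratic cost
on spaces that need not be Polish. They work in product spaces $X^D$, for which they prove a compactness theorem
for measures and the lower semicontinuity of the action, and they show that Wasserstein convergence implies weak convergence.
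Three ideas that we use are already there: the product space, the monotonicity of partition sums under refinement,
and the extension of paths from a dense set of times.
Countable sets of times are also used in \cite{ALS26} for curves of bounded variation and in \cite{BMNN} for geodesics.

Our result is Theorem \ref{th:main}, and its proof rests on two observations.
Couplings chosen separately for each finite set of times need not be consistent, which
obstructs a direct use of Kolmogorov's theorem (see the discussion in \cite{Abedi}).
The first observation is that the sets of \emph{all} couplings whose increments are bounded by the length of $\mu$
are compact and are mapped into one another by the projections.
The classical argument for inverse limits of compact spaces therefore gives a consistent choice,
and hence a process with the right law at every time.
The second is that the partition sums of $(\text{increment}-R\cdot\text{length})^+$ increase under refinement
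and have small expectation when $R$ is large. This is the truncation behind de la Vall\'ee Poussin's criterion.
It gives absolute continuity on the dyadic times at once, and we pass to a modification as in Kolmogorov's continuity theorem.
In this way we need no approximating measures on curves, no compactness criterion in a space of curves,
no duality and no reparametrization. We do not even need to know that $\mu$ is narrowly continuous.

Section \ref{notation} fixes the setting and lists the textbook facts that we use.
Section \ref{main} contains the theorem and its proof, and Section \ref{sec:example} the counterexample.

\section{Notation and preliminary results}\label{notation}
\subsection{Extended Polish spaces and probability measures}
An extended distance obeys the axioms of a distance but may take the value $+\infty$.
Following \cite{ags11}, an extended Polish space $(X,\tau,\sfd)$ consists of a Polish space $(X,\tau)$ and
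a complete extended distance $\sfd$ that is $\tau\times\tau$-lower semicontinuous and such that
$\sfd$-convergence implies $\tau$-convergence.
Borel sets always refer to $\tau$. For a Polish space $Y$, the set $\Prob{Y}$ of Borel probability measures
carries the narrow topology.

Throughout, $I=[0,T]$ with $T>0$. For $F\subset I$, the set $X^F$ of all maps $x:F\to X$ carries the product
$\sigma$-algebra. We write $e_t(x)=x(t)$, we let $\pi^F$ be the restriction of a map to $F$,
and we use $\#$ for image measures. We need three standard facts;
see \cite[Sections 5.1--5.3]{ags} for the first two and \cite[Theorem 6.16]{Kallenberg} for the third.
\begin{itemize}
\item \emph{Compactness.} The measures in $\Prob{X^n}$ with $n$ prescribed marginals form a compact set.
If $\varphi:X^n\to[0,+\infty]$ is lower semicontinuous, so is $\gamma\mapsto\int\varphi\,d\gamma$.
\item \emph{Gluing.} If $\gamma_1,\dots,\gamma_n\in\Prob{X^2}$ and, for $i<n$, the second marginal of $\gamma_i$ is the first
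marginal of $\gamma_{i+1}$, then there is $\gamma\in\Prob{X^{n+1}}$ under which $(x_{i-1},x_i)$ has law $\gamma_i$ for every $i$.
\item \emph{Kolmogorov's theorem.} Let $\gamma_F\in\Prob{X^F}$ be given for all nonempty finite $F\subset I$,
with $\pi^F_\#\gamma_H=\gamma_F$ whenever $F\subset H$. Then there is a probability measure $\PP$ on $X^I$
with $\pi^F_\#\PP=\gamma_F$ for all such $F$.
\end{itemize}

\subsection{Orlicz spaces}
We always assume that
\begin{equation}\label{hp:psi}
\begin{gathered}
\psi:[0,+\infty)\to[0,+\infty]\ \text{ is convex, non-decreasing and lower semicontinuous,}\\
\psi(0)=0,\qquad \lim_{r\to+\infty}\psi(r)/r=+\infty,
\end{gathered}
\end{equation}
and we put $\psi(+\infty)=+\infty$. For a measure $\nu$ and a measurable $f$ with values in $[0,+\infty]$, let
$$\|f\|_\nu=\|f\|_{L^\psi_\nu}:=\inf\Big\{\lambda>0:\int\psi(f/\lambda)\,d\nu\le1\Big\},\qquad \inf\emptyset=+\infty .$$
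This quantity is monotone, homogeneous and subadditive in $f$, and it vanishes only if $f=0$ a.e.
We write $f\in L^\psi_\nu$ if it is finite, and $L^\psi(I)$ when $\nu$ is Lebesgue measure on $I$.
By convexity, $f\in L^\psi_\nu$ as soon as $\psi(f/\lambda)$ is integrable for some $\lambda>0$.
Since $\psi$ is non-decreasing and lower semicontinuous, Fatou's lemma gives
\begin{gather}
\|f\|_\nu\le a\quad\Longleftrightarrow\quad\int\psi(f/a)\,d\nu\le1\qquad(0<a<+\infty),\label{ball}\\
\big\|\liminf_n f_n\big\|_\nu\le\liminf_n\|f_n\|_\nu.\label{fatou}
\end{gather}

By superlinearity, for each integer $k\ge1$ there is $R_k>0$ such that $r\le R_k+\psi(r)/k$ for all $r\geq 0$.
In particular $L^\psi(I)\subset L^1(I)$. Taking $r=f/a$ and using \eqref{ball}, we get
\begin{equation}\label{trunc}
\|f\|_\nu\le a\quad\Longrightarrow\quad\int(f-R_ka)^+\,d\nu\le a/k\qquad(0\le a<+\infty),
\end{equation}
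the case $a=0$ being trivial.

If $\nu$ is a probability measure and $f(r,\omega)\ge0$ is jointly measurable, we have Minkowski's inequality
\begin{equation}\label{mink}
\Big\|\int_s^tf(r,\cdot)\,dr\Big\|_\nu\le\int_s^t\|f(r,\cdot)\|_\nu\,dr\qquad(s<t).
\end{equation}
To see this, let $w(r):=\|f(r,\cdot)\|_\nu+\eps$ with $\eps>0$. This function is measurable by \eqref{ball}
and Tonelli's theorem, and we may suppose that $A:=\int_s^tw\,dr$ is finite. Jensen's inequality gives
$\psi\big(A^{-1}\int_s^tf\,dr\big)\le A^{-1}\int_s^t\psi(f/w)\,w\,dr$, and the $\nu$-integral of the right-hand side
is at most $1$. So the left-hand side of \eqref{mink} is at most $A$, and we let $\eps\to0$.

The following condition matters only for the $L^\psi$-energy of individual paths:
\begin{equation}\label{submult}
\exists\,C\ge1:\qquad\psi(ab/C)\le C\,(1+\psi(a))(1+\psi(b))\qquad\forall\,a,b\in[0,+\infty).
\end{equation}
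It is a form of the classical $\Delta'$ condition \cite{KR}; for related questions on products and mixed norms
in Orlicz spaces see \cite{Ando,Milman}. The examples listed in \cite{lisini16} behave as follows.
\begin{itemize}
\item Condition \eqref{submult} holds with $C=1$ for $\psi(r)=r^p$, and for the function equal to $0$ on $[0,1]$ and
to $+\infty$ elsewhere, which gives $L^\infty$.
\item It holds for $\psi(r)=(1+r)\ln(1+r)-r$, because $1+\psi$ is comparable to $\phi(r)=(1+r)\ln(e+r)$
and $\phi(ab)\le2\phi(a)\phi(b)$.
\item It fails for $\psi(r)=e^r-r-1$ and for $\psi(r)=e^{r^p}-1$, as one sees by letting $a=b\to+\infty$.
\end{itemize}

\subsection{Continuous curves}
Let $C(I;X)$ be the Polish space of $\tau$-continuous curves, with the topology of uniform convergence
for a complete metric inducing $\tau$. If $D\subset I$ is countable and dense, the maps $e_t$, $t\in D$,
generate its Borel $\sigma$-algebra, because the space is separable and the uniform distance is a supremum over $D$.

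A curve $u$ in an extended metric space $(Y,\sfd)$ belongs to $AC(I;(Y,\sfd))$ if
\begin{equation}\label{AC}
\sfd(u(s),u(t))\le\int_s^tm(r)\,dr\qquad\text{for all }s\le t\text{ in }I
\end{equation}
for some nonnegative $m\in L^1(I)$, and to $AC^\psi(I;(Y,\sfd))$ if one can take $m\in L^\psi(I)$.
For $u\in AC(I;(Y,\sfd))$ the metric derivative $|u'|(t):=\lim_{h\to0}\sfd(u(t+h),u(t))/|h|$ exists for a.e.\ $t$,
and up to null sets it is the smallest $m$ satisfying \eqref{AC}.
This is \cite[Theorem 1.1.2]{ags}, applied in the compact metric space $u(I)$.

\subsection{The extended Wasserstein-Orlicz space $(\Prob{X},W_\psi)$}
For $\mu,\nu\in\Prob{X}$ one defines, as in \cite{Sturm,lisini16},
$$W_\psi(\mu,\nu):=\inf\big\{\|\sfd\|_\gamma:\ \gamma\in\Prob{X^2}\text{ has marginals }\mu\text{ and }\nu\big\}.$$
For $a>0$ the function $\psi(\sfd/a)$ is lower semicontinuous, so \eqref{ball} shows that
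\begin{equation}\label{lsc}
\gamma\mapsto\|\sfd\|_\gamma\quad\text{is lower semicontinuous on }\Prob{X^2}.
\end{equation}
By compactness the infimum is attained, and the minimizers are called optimal plans.
Their existence, together with gluing, shows that $W_\psi$ is an extended distance.

\section{Main theorem}\label{main}
We can now state and prove the representation theorem.
Since $AC^\psi\subset AC$, it applies to all the curves considered in \cite{lisini16}.

\begin{theorem}\label{th:main}
Suppose that $\psi$ satisfies \eqref{hp:psi} and that $(X,\tau,\sfd)$ is an extended Polish space.
For every $\mu\in AC(I;(\Prob{X},W_\psi))$ there is $\eta\in\Prob{C(I;X)}$ with the following properties.
\begin{itemize}
\item[(i)] $\eta$ is concentrated on $AC(I;(X,\sfd))$.
\item[(ii)] $(e_t)_\#\eta=\mu_t$ for every $t\in I$.
\item[(iii)] For a.e.\ $t\in I$, the limit $|u'|(t)$ exists for $\eta$-a.e.\ $u$, and
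$$\big\||u'|(t)\big\|_{L^\psi_\eta}=|\mu'|(t).$$
\item[(iv)] If $\mu\in AC^\psi(I;(\Prob{X},W_\psi))$, and either \eqref{submult} holds or $|\mu'|\in L^\infty(I)$,
then $\eta$ is concentrated on $AC^\psi(I;(X,\sfd))$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $m:=|\mu'|$ and $\ell(s,t):=\int_s^tm(r)\,dr$, so that $W_\psi(\mu_s,\mu_t)\le\ell(s,t)$ for $s\le t$.
Given $F\subset I$, call a probability measure $\gamma$ on $X^F$ \emph{admissible} if
\begin{equation}\label{adm}
(e_t)_\#\gamma=\mu_t\quad\text{and}\quad\|\sfd(x(s),x(t))\|_\gamma\le\ell(s,t)\qquad\text{for all }s\le t\text{ in }F.
\end{equation}

{\bf Step 1. (An admissible measure on $X^I$)}
For a nonempty finite $F\subset I$, let $K_F$ be the set of admissible measures on $X^F$.
It is compact, because the marginals are prescribed and \eqref{lsc} holds.
It is nonempty: glue optimal plans between consecutive times of $F$, and use the triangle inequality
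and the additivity of $\ell$. Moreover $\pi^F_\#K_H\subset K_F$ for $F\subset H$.

It follows that, in the compact space $\prod_FK_F$, the closed sets
$$C_H:=\big\{(\gamma_F)_F:\ \gamma_F=\pi^F_\#\gamma_H\text{ for all }F\subset H\big\},\qquad H\subset I\text{ finite and nonempty},$$
are nonempty. Since $C_{H\cup H'}\subset C_H\cap C_{H'}$, they have a common point.
Kolmogorov's theorem turns this point into an admissible measure $\PP$ on $X^I$.

\smallskip
{\bf Step 2. (Absolute continuity on the dyadic times)}
Let $t^n_i:=iT2^{-n}$ for $n\geq 0$ and $0\le i\le2^n$, and let $D$ be the set of all these points.
For $x\in X^I$ and $k\ge1$ define
$$V_k(x):=\sup_n\sum_{i=0}^{2^n-1}\Big(\sfd\big(x(t^n_i),x(t^n_{i+1})\big)-R_k\,\ell(t^n_i,t^n_{i+1})\Big)^+.$$
The sums are non-decreasing in $n$, by the triangle inequality and $(a+b)^+\le a^++b^+$.
By \eqref{adm} and \eqref{trunc}, each sum has $\PP$-integral at most $\ell(0,T)/k$.
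Monotone convergence gives $\int V_k\,d\PP\le\ell(0,T)/k$. Hence the measurable set
$$G:=\big\{x\in X^I:\ \inf_kV_k(x)=0\big\}$$
has $\PP(G)=1$.

Fix $x\in G$. Finitely many non-overlapping intervals $[s_j,t_j]$ with endpoints in $D$ are unions of
cells of one dyadic partition, so
\begin{equation}\label{key}
\sum_j\sfd(x(s_j),x(t_j))\le V_k(x)+R_k\sum_j\ell(s_j,t_j)\qquad\text{for every }k.
\end{equation}
The right-hand side is made as small as we wish by first choosing $k$ and then taking $\sum_j(t_j-s_j)$ small.
In particular $x|_D$ is uniformly $\sfd$-continuous, and by completeness it has a $\sfd$-continuous extension
$\bar x:I\to X$. By continuity, $\bar x$ satisfies \eqref{key} with arbitrary endpoints in $I$.
Let $v(t)$ be the $\sfd$-length of $\bar x|_{[0,t]}$. Subdividing the intervals in \eqref{key}, we see that $v$ is finite
and that $\sum_j(v(t_j)-v(s_j))$ obeys the same bound. So $v$ is an absolutely continuous real function, and
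$\sfd(\bar x(s),\bar x(t))\le\int_s^tv'(r)\,dr$. That is, $\bar x\in AC(I;(X,\sfd))$.

\smallskip
{\bf Step 3. (Proof of (i) and (ii))}
The map $x\mapsto\bar x$ sends $G$ into the Borel subset $B:=G\cap C(I;X)$ of $C(I;X)$.
It is measurable because $\bar x(t)=x(t)$ for $t\in D$. Let $\eta$ be the image of $\PP$ under this map.
Every $u\in B$ equals $\bar u$, since both are $\tau$-continuous and they agree on $D$.
Thus $B\subset AC(I;(X,\sfd))$, which proves (i).

Given $t\in I$, choose $s_n\in D$ with $s_n\uparrow t$. By \eqref{fatou} and \eqref{adm},
$$\|\sfd(\bar x(t),x(t))\|_\PP\le\liminf_n\|\sfd(x(s_n),x(t))\|_\PP\le\lim_n\ell(s_n,t)=0.$$
So $\bar x(t)=x(t)$ for $\PP$-a.e.\ $x$. Consequently \eqref{adm} holds for $\eta$ at all times, and this includes (ii).

\smallskip
{\bf Step 4. (Proof of (iii))}
Extend curves by constants outside $I$. On $I\times B$ the quotients $\sfd(u(t+h),u(t))/|h|$ are
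lower semicontinuous in $(t,u)$ and continuous in $h\neq0$.
Their upper and lower limits as $h\to0$ can thus be computed along rational $h$, and are Borel functions of $(t,u)$.
Hence $|u'|(t)$ exists on a Borel set of pairs $(t,u)$, and is a Borel function if we set it to $0$ elsewhere.
By (i) and Fubini's theorem, for a.e.\ $t$ it exists for $\eta$-a.e.\ $u$.

If such a $t\in(0,T)$ is also a Lebesgue point of $m$, then \eqref{fatou} and \eqref{adm} give
$$N(t):=\big\||u'|(t)\big\|_\eta\le\liminf_{n}\,n\,\ell(t,t+1/n)=m(t).$$
Conversely, by (ii), (i) and \eqref{mink},
$$W_\psi(\mu_s,\mu_t)\le\|\sfd(u(s),u(t))\|_\eta\le\Big\|\int_s^t|u'|(r)\,dr\Big\|_\eta\le\int_s^tN(r)\,dr\qquad(s<t).$$
The minimality of the metric derivative yields $m\le N$ a.e.

\smallskip
{\bf Step 5. (Proof of (iv))}
Let $g(t,u):=|u'|(t)/m(t)$ where $m(t)>0$, and $g(t,u):=0$ elsewhere. By (iii), we have
$|u'|(t)=m(t)g(t,u)$ for a.e.\ $(t,u)$, and $\int\psi(g(t,u))\,d\eta(u)\le1$ for a.e.\ $t$.
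If $m\le M$ a.e.\ for a constant $M>0$, then $\iint\psi(|u'|(t)/M)\,dt\,d\eta(u)\le T$.
If \eqref{submult} holds, choose $\lambda>0$ with $\int_I\psi(m/\lambda)\,dt\le1$. Then
$$\iint\psi\Big(\frac{|u'|(t)}{C\lambda}\Big)\,dt\,d\eta(u)
\le C\iint\big(1+\psi(m/\lambda)\big)\big(1+\psi(g)\big)\,d\eta\,dt\le2C(T+1).$$
In both cases $|u'|\in L^\psi(I)$ for $\eta$-a.e.\ $u$.
\end{proof}

\begin{remark}
Superlinearity entered the proof only through \eqref{trunc}, and an example from \cite{lisini16} shows that it
cannot be dropped. Without it, $\psi(r)\le br$ for some $b$. The curve $\mu_t=(1-t)\delta_0+t\delta_1$, $t\in[0,1]$,
is then $W_\psi$-Lipschitz in $\Prob{\R}$, but no measure on continuous paths has these marginals.
\end{remark}

\section{A counterexample in $(\Prob{\R^2},W_\psi)$}\label{sec:example}
In Step 6 of the proof in \cite{lisini16}, concentration on $AC^\psi$ is deduced by exchanging the Orlicz norms
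in the variables $t$ and $u$. The duality estimate given there involves only test functions of the form $v(t)w(u)$,
and these do not control the iterated norm. We show that the conclusion itself fails as soon as \eqref{submult} does.

\begin{proposition}
Suppose that $\psi$ satisfies \eqref{hp:psi} but not \eqref{submult}, and give $\R^2$ the Euclidean distance and topology.
Then there is $\mu\in AC^\psi(I;(\Prob{\R^2},W_\psi))$ such that, for every $\eta\in\Prob{C(I;\R^2)}$ with
$(e_t)_\#\eta=\mu_t$ for all $t\in I$, the set $AC^\psi(I;\R^2)$ is $\eta$-negligible.
\end{proposition}

\begin{proof}
For each $k\ge1$ choose $a_k,b_k$ with
$$\psi(4^{-k}a_kb_k)>4^k(1+\psi(a_k))(1+\psi(b_k)).$$
This forces $a_k,b_k>0$ and $\psi(a_k),\psi(b_k)<+\infty$. Put
$$h_k:=\frac{2^{-k}T}{1+\psi(a_k)},\qquad p_k:=\frac1{1+\psi(b_k)},$$
and take disjoint intervals $J_k\subset I$ of length $h_k$.
Let $m:=a_k$ on $J_k$ and $m:=0$ outside $\bigcup_kJ_k$. Then $\int_I\psi(m)\,dt\le T$, so $m\in L^\psi(I)$.

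Let $Z\subset[0,1]$ be the Cantor set, $\kappa$ the Cantor measure and $\theta:Z\to[0,1]$ the Cantor function,
so that $\theta_\#\kappa$ is Lebesgue measure. Define a Borel function on $I\times Z$ by
$$f(t,z):=\begin{cases}
a_kb_k&\text{if $t\in J_k$ and the fractional part of $t/h_k+\theta(z)$ is less than $p_k$,}\\
0&\text{otherwise.}
\end{cases}$$
For fixed $t\in J_k$, the function $f(t,\cdot)$ is nonzero on a set of $\kappa$-measure $p_k$.
Since $p_k\psi(b_k)\le1$, it follows that
\begin{equation}\label{slice}
\|f(t,\cdot)\|_\kappa\le m(t)\qquad\text{for every }t\in I.
\end{equation}
For fixed $z$, the part of $J_k$ where $f(\cdot,z)\neq0$ has measure $p_kh_k$.
As $r/(1+\psi(r))$ is bounded, $\int_If(t,z)\,dt=\sum_kp_kh_ka_kb_k$ is finite.
On the other hand, for any $\lambda>0$ and all $k$ with $4^k\ge\lambda$,
$$\int_I\psi(f(t,z)/\lambda)\,dt\ge p_kh_k\,\psi(4^{-k}a_kb_k)>2^kT.$$
So $f(\cdot,z)\in L^1(I)\setminus L^\psi(I)$ for every $z\in Z$. The curve
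$$u_z(t):=\Big(z,\int_0^tf(r,z)\,dr\Big)$$
has metric derivative $f(\cdot,z)$, and hence does not belong to $AC^\psi(I;\R^2)$.

Let $\mu_t$ be the image of $\kappa$ under $z\mapsto u_z(t)$. By \eqref{mink} and \eqref{slice},
$W_\psi(\mu_s,\mu_t)\le\int_s^tm(r)\,dr$, so $\mu\in AC^\psi(I;(\Prob{\R^2},W_\psi))$.
Now let $\eta$ have marginals $\mu_t$. For $\eta$-a.e.\ $u$, the point $u(t)$ lies on the Borel graph
$\{u_z(t):z\in Z\}$ for every rational $t\in I$. The first coordinate of such a $u$ is continuous and takes its values
in the closed, totally disconnected set $Z$, so it is a constant $z$.
Then $u=u_z$ at rational times, and by continuity on all of $I$. Therefore $u\notin AC^\psi(I;\R^2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abedi} E.~Abedi,
\emph{Fractional Sobolev paths on Wasserstein spaces and their energy-minimizing particle representations},
arXiv:2502.12068.

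\bibitem{ALS26} E.~Abedi, Z.~Li and T.~Schultz,
\emph{Continuity equation on metric spaces via measure-valued derivations and BV-Wasserstein curves},
arXiv:2608.28586.

\bibitem{AES} L.~Ambrosio, M.~Erbar and G.~Savar\'e,
\emph{Optimal transport, Cheeger energies and contractivity of dynamic transport distances in extended spaces},
Nonlinear Anal. 137 (2016), 77--134; arXiv:1506.05932.

\bibitem{ags} L.~Ambrosio, N.~Gigli and G.~Savar\'e,
\emph{Gradient flows in metric spaces and in the space of probability measures},
2nd ed., Birkh\"auser, Basel, 2008.

\bibitem{ags11} L.~Ambrosio, N.~Gigli and G.~Savar\'e,
\emph{Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below},
Invent. Math. 195 (2014), 289--391.

\bibitem{Ando} T.~And\^o,
\emph{On products of Orlicz spaces}, Math. Ann. 140 (1960), 174--186.

\bibitem{BMNN} M.~Bauer, F.~M\'emoli, T.~Needham and M.~Nishino,
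\emph{Metric geometry of Lebesgue, Wasserstein, and Gromov-Wasserstein spaces: submetries, curvature, and geodesics},
arXiv:2608.11680.

\bibitem{Kallenberg} O.~Kallenberg,
\emph{Foundations of modern probability}, 2nd ed., Springer, New York, 2002.

\bibitem{KR} M.~A.~Krasnosel'ski\u{\i} and Ya.~B.~Ruticki\u{\i},
\emph{Convex functions and Orlicz spaces}, Noordhoff, Groningen, 1961.

\bibitem{lisini07} S.~Lisini,
\emph{Characterization of absolutely continuous curves in Wasserstein spaces},
Calc. Var. Partial Differential Equations 28 (2007), 85--120.

\bibitem{lisini16} S.~Lisini,
\emph{Absolutely continuous curves in extended Wasserstein-Orlicz spaces},
arXiv:1402.7328; ESAIM Control Optim. Calc. Var. 22 (2016), 670--687.

\bibitem{Milman} M.~Milman,
\emph{A note on $L(p,q)$ spaces and Orlicz spaces with mixed norms},
Proc. Amer. Math. Soc. 83 (1981), 743--746.

\bibitem{ST} E.~Stepanov and D.~Trevisan,
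\emph{Three superposition principles: currents, continuity equations and curves of measures},
J. Funct. Anal. 272 (2017), 1044--1103.

\bibitem{Sturm} K.-T.~Sturm,
\emph{Generalized Orlicz spaces and Wasserstein distances for convex-concave scale functions},
Bull. Sci. Math. 135 (2011), 795--802.

\end{thebibliography}
\end{document}
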